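# Homomorphisms by deletion without lists: optimal bases on bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing classifications of homomorphism deletion problems and valued CSPs on bounded treewidth assume that all lists are available. We remove this assumption in three ways. We determine the optimal base of the exponent for vertex deletion over every finite relational structure. We determine it for a class of finite-valued languages that strictly contains the languages with lists. Finally, for a loopless graph whose core has h vertices, we show that the base without lists is h for edge deletion and h+1 for vertex deletion.

## 1. Introduction

### Known results

Throughout, t is the width of a given tree decomposition of the primal graph, and O\* hides polynomial factors.

Esmer, Focke, Marx and Rzążewski [1] determined, under SETH, the best running time O\*(c^t) for deleting the fewest vertices, or edges, to obtain a list homomorphism to a fixed graph H. They left open the versions without lists, HomVD(H) and HomED(H).

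Greilhuber, Marx, Osipov, Piecyk, Rzążewski and Živný [2] extended the edge-deletion theorem to all finite-valued languages equipped with all hard lists, or with all unary costs. The optimal base is the size of the largest set on which disequality can be expressed. This is the most general previous result that we know of.

Without lists, Okrasa and Rzążewski [4] proved tight bounds for deciding homomorphism to a projective core. Their classification of arbitrary targets rests on two conjectures.

Recent preprints report a refutation of SETH for bounded clause width (see [2, §1]). Like [2], we therefore use *tw-SETH*: for no ε>0 can SAT be solved in time O\*((2−ε)^t). Its analogue for path decompositions is *pw-SETH*. We use them only through the following known result.

**Fact** ([6,7,8]; see [2, §1]). Under tw-SETH, k-Coloring (k≥3) has no O\*((k−ε)^t) algorithm and Max Cut has no O\*((2−ε)^t) algorithm. The same holds for path decompositions under pw-SETH.

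We say that a problem *has base c* if it can be solved in time O\*(c^t) and, when c≥2, both conditional lower bounds hold with c−ε. Base 1 means polynomial time.

### New results

For a finite relational structure H, the problem VD(H) asks for the fewest variables whose deletion, together with their constraints, makes a given instance of CSP(H) satisfiable. The unary relations of H, if any, serve as lists.

**Theorem 1.** For every finite relational structure H, the problem VD(H) has base ρ(H), an explicit integer defined in Section 2.

The vertex-deletion theorem of [1] is the case of one symmetric binary relation and all unary relations.

A *language* Γ consists of finitely many finite nonempty sets, called *sorts*, and finitely many functions from products of sorts to ℚ. The sorts are the permitted lists, and there may be just one. We treat different sorts as disjoint. In VCSP(Γ), each variable has a sort, and we minimize a sum of constraints with positive rational weights. Variables may repeat within a constraint.

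Shrink the sorts, inclusion-minimally, without changing the optimum of any instance. The result is a *core* of Γ; fix one. Let 𝒮(Γ) consist of the functions obtained from instances over the core by fixing some variables, minimizing over others, and adding a constant. A relation is *definable* if it is the set of minimizers of such a function. Let **q(Γ)** be the largest size of a set S for which {(a,b)∈S² : a≠b} is definable, or 1 if there is no such set.

A *slice* of a function is a unary function obtained by fixing some arguments and identifying the rest. A core sort D is *hereditary* if every nonempty A⊆D has a copy that is a core sort, and 𝒮(Γ) is closed under restricting an argument from D to this copy. We call the copy "the sort A".

Call Γ **tame** if each of its functions of arity at least two satisfies, on the core, at least one of the following.

- **(R)** It is {0,1}-valued, and in each position every value occurs in some tuple of cost 0.
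- **(N)** The negative of each of its slices belongs to 𝒮(Γ).
- **(L)** All its arguments have hereditary sorts.

**Theorem 2.** If Γ is tame, then VCSP(Γ) has base q=q(Γ). Moreover, unconditionally, if q≥2 and c>1, then VCSP(Γ) can be solved in time O\*(c^t) if and only if weighted Max q-Cut can.

The following languages are tame (Section 5.3).

1. All hard-list languages, and all languages with all unary costs. These are the languages of [2].
2. Every Max-CSP whose non-unary relations have full projections, together with any finite set of unary costs, possibly empty. An example is weighted arc deletion for a target digraph without sources or sinks.
3. Every language closed under negation, that is, every finite-valued CSP with signed weights.
4. Weighted deletion of both variables and constraints, for any relational structure and any family of permitted lists.

Lists can change the answer substantially. On {0,1}^k, the k functions [x_i=y_i] give base 2. After adding all unary costs the base is 2^k, by [2].

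**Theorem 3.** Let H be a loopless graph whose core has h vertices. On simple unweighted graphs, HomVD(H) has base h+1 and HomED(H) has base h.

If H has a loop, both problems are trivial. Theorem 3 needs no projectivity conjecture. In contrast with the decision problem, neither direct factors nor connected components of the core lower the base.

The open problems of [1] are phrased in terms of hub size. We also reduce the cases H=K_h to the general case by replacing each edge with a fixed gadget. Thus every hub lower bound for coloring with deletions transfers, including the one for edge deletion under the Max-3-SAT hypothesis [5].

The lower bound in Theorem 2 and our main structural result, Proposition 13, hold for *all* finite-valued languages. We do not prove the matching upper bound for languages that are not tame.

**Credit for techniques.** Interacting pairs follow [1,2,9]. Lemma 12 adapts the core construction of [3]. The local elimination by linear programming in Section 5, and its use for lists, follow [2]. The block encoding in Section 2 is in the spirit of [5]. The connection between local linear programs and graph covers is standard [10].

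## 2. Vertex deletion

Replace H by its core, so that every endomorphism is an automorphism. Add all relations obtained by identifying arguments. Neither step changes the problem, and each constraint can now be written with distinct variables.

A *context* is a relation R of arity at least two together with values, called *entries*, for all but one position. It *kills* a if inserting a gives a tuple outside R. Otherwise it *spares* a. Write a⪯b if every context that kills b also kills a.

A *list* is an intersection of unary relations of H; the whole universe counts as a list. For a list L, let A(L) contain one representative of each ⪯-maximal equivalence class of L.

The *conflict graph* has the universe of H as its vertex set and may have loops. It joins a and b in two cases:

- (i) a and b occupy two different positions of a tuple outside some relation.
- (ii) a and b are entries of two different members of an inclusion-minimal set of contexts that together kill all elements of some list.

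Define

ρ(H) = 1 + max{ |A(L)| : A(L) lies in a non-bipartite component of the conflict graph },

where the maximum of the empty set is 0.

**Lemma 4.** Any two distinct a,a′∈A(L) are joined by a walk of length three.

*Proof.* The contexts that spare a together kill A(L)∖{a}. Add one context γ that kills a and spares a′. These contexts kill all of A(L), hence all of L. A minimal subset with this property contains γ and another context γ′ that kills a′. For entries e of γ and e′ of γ′, the sequence a,e,e′,a′ is a walk. ∎

### The algorithm

Let L_v be the intersection of the unary constraints on v, and delete v if L_v is empty. We may restrict each surviving variable v to A(L_v). By Lemma 4, this set lies in one component of the conflict graph. Group the variables by component. By (i), a constraint meeting two groups is never violated, so the groups can be solved separately.

For a non-bipartite component, use dynamic programming with at most ρ(H) states per variable.

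For a bipartite component, (i) shows that only binary constraints can be violated. Form a graph on the pairs (v,a) with a∈A(L_v). Join two pairs if they have the same variable or together violate a constraint. This graph is bipartite by (i) and Lemma 4. Its independent sets are the valid partial assignments, and a largest one can be found in polynomial time.

### The lower bound

Let A=A(L) attain the maximum, with |A|=ρ−1≥1, and let Z be its component. Write × for "deleted". A word σ over A∪{×} *matches* a word τ if σ_i∈{τ_i,×} for every i.

**Lemma 5.** Let 𝒯⊆(A∪{×})^k be nonempty and invariant under permutations of A. There are an instance with k distinguished variables (*portals*), each with list L, and an integer β with the following property. Given portal states σ, the least number of other variables that must be deleted is β if σ matches a word of 𝒯, and exceeds β otherwise.

*Proof.* We use variables called *switches*, each having a *type* in Z.

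*Groups.* For each τ∈𝒯 we form a group Q_τ of switches. For every i and every b∈A∖{τ_i}, choose a context that kills b and, if τ_i≠×, spares τ_i. It exists by incomparability when τ_i≠×. When τ_i=×, it exists because b is not isolated in the conflict graph. Put in Q_τ a new switch for each entry, with that entry as its type. Impose the relation of the context on these switches and portal i. Pad the groups to a common positive size, and let g be their total size.

*Switch graph.* Since Z is connected and non-bipartite, any two types are joined by an odd walk of length at least three. Form an auxiliary graph Λ by joining every two switches from different groups by g paths, whose new inner switches have types following such a walk.

A path with 2ℓ inner vertices can contribute ℓ of them to an independent set, but only ℓ−1 if both ends are chosen. Hence each maximum independent set contains one whole group and avoids the others, and each group occurs in this way. Put β=|V(Λ)|−α(Λ), where α is the independence number, and put M=|V(Λ)|+1.

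*Frame.* Add M frame variables of type a for every element a of H. Impose each relation R on every tuple of switches and frame variables whose types form a tuple of R.

*Edges of Λ.* Let ss′ be an edge of Λ. If its types are adjacent by (i), impose the witnessing relation with s and s′ in the two designated positions. If they are adjacent by (ii), add M *guard* variables with the witnessing list. Impose the witnessing contexts on each guard, with s and s′ as the two designated entries. In both cases, fill the remaining entries with frame variables of the right types in all possible ways.

Suppose σ matches τ. Keep a maximum independent set containing Q_τ and delete the other switches. Give each typed variable its type. Each guard has lost at least one context, so by minimality it has a valid value. This uses β deletions.

Conversely, suppose at most β non-portals are deleted. Every type has a surviving frame variable, and every set of guards has a survivor. Choosing one surviving variable of each type gives an endomorphism of H, hence an automorphism. Two permutations cannot differ at exactly one point. So there is one automorphism π such that every survivor of type a has value π(a).

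Apply π⁻¹ to the solution. This permutes the maximal classes of L, so by the invariance of 𝒯 we may assume that π is the identity. The surviving switches are then independent in Λ. Hence exactly β variables are deleted and a whole group Q_τ survives. Its constraints force σ to match τ. ∎

Fix ℓ, and choose d so that the set 𝒲 of words of length ℓ with exactly d symbols × has size k≥ρ^ℓ/(ℓ+1). We reduce from k-Coloring. Replace each vertex by a block of ℓ portals carrying d+1 gadgets for 𝒲. For each edge, attach to its two blocks a gadget for the pairs of distinct words of 𝒲. The budget is d per block plus the sum of all the constants β.

We may assume that surviving portals have values in A. A block with fewer than d deletions incurs an excess of at least d+1 in its own gadgets. So the budget is met only if every block has exactly d deletions and no gadget has an excess. A word of 𝒲 matches no other word of 𝒲. Thus the budget can be met exactly when the graph is k-colorable.

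The width becomes ℓt+O(1), for tree and path decompositions alike. For 0<ε<1 and large ℓ we have k≥3 and (ρ−ε)^ℓ<k. The Fact now proves **Theorem 1**. ∎

There is also a direct reduction from vertex deletion to (ρ−1)-colorability. Replace each edge by the gadget for {(a,b)∈(A∪{×})² : a≠b}. Any excess in a gadget can be traded for deleting one of its portals.

If H is a loopless core graph, every vertex has a loop in the conflict graph, and the neighborhoods are pairwise incomparable. So ρ(H)=|V(H)|+1. This proves the vertex-deletion half of Theorem 3.

## 3. Gadget classes

A *gadget class* is a set 𝒮 of rational-valued functions on products of sorts such that:

- 𝒮 contains the constants and, for each value a, a unary function u_a whose only minimizer is a;
- 𝒮 is closed under permuting variables, adding dummy variables, nonnegative rational combinations, and minimizing over a variable.

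We do not require closure under identifying variables. Definability is as before.

Adding a large multiple of a defining function imposes a definable relation. We may therefore fix variables and minimize over definable relations. Projections and nonempty conjunctions of definable relations are definable. On each sort, fix an injective function r∈𝒮, for example a generic positive combination of the u_a.

**Lemma 6 (paths).** Let F,G∈𝒮 have the same variables, and let X∈argmin F and Y∈argmin G. There is a sequence X=X_0,…,X_m=Y such that, for every i,

1. {X_{i−1},X_i} is a definable two-element set;
2. it is contained in argmin((1−θ)F+θG) for some θ∈[0,1];
3. F(X_{i−1})≤F(X_i).

If X is the only minimizer of F, we can also require that G−F strictly decreases at every step.

*Proof.* Write u_X=Σ_v u_{X_v}(x_v). Let F′=F if X is the only minimizer. Otherwise let F′=F+ηu_X with η>0 small. Let P=Σ_{v,a}P_{v,a}u_a(x_v) have small positive rational coefficients and have Y as its only minimizer. These coefficients can be chosen from a nonempty open set. Put

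Φ_θ = F′+P+θ(G−F′).

For small P, the only minimizers of Φ_0 and Φ_1 are X and Y, respectively.

For generic P, no three assignments tie at any θ. Indeed, given three assignments, choose a nonzero triple of coefficients that sums to zero and annihilates their values under G−F′. A tie forces it to annihilate F′+P as well. Up to sign, exactly one coefficient is negative, say that of Z. The triple then does not annihilate u_Z, so the condition on P is a proper affine condition. Likewise, for generic P no two assignments tie at θ=0.

As θ grows, the minimizer therefore changes at finitely many rational points of (0,1), with exactly two minimizers at each. At each change the slope G−F′ strictly decreases, so F′+P strictly increases. This gives (1) and the last assertion. There are finitely many assignments and [0,1] is compact, so (2) and (3) hold once η and P are small enough. ∎

### Pairs and classes

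A *pair* is a definable two-element subset of a sort. By Lemma 6 with F=G=0, the pairs connect each sort. On a pair {a,b}, every unary function can be obtained from u_a, u_b and constants.

Pairs {a,b} and {c,d} *interact* if some binary φ∈𝒮 satisfies

φ(a,c)+φ(b,d) ≠ φ(a,d)+φ(b,c).

If the left side is smaller, then adding unary functions defines the bijection {(a,c),(b,d)}. If the right side is smaller, it defines the other bijection. Conversely, a definable bijection witnesses interaction. Bijections compose, so interaction is an equivalence relation on the pairs that interact with some pair. Its equivalence classes are called *classes*.

A pair is *hard* if disequality on it is definable; this is condition (MC) of [3]. If one pair in a class is hard, all are, and the class is *hard*. Other classes are *easy*.

For a class C and values a,b of one sort, write **a≡_C b** if

φ(a,c)−φ(a,d) = φ(b,c)−φ(b,d) for all binary φ∈𝒮 and all {c,d}∈C.

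A pair belongs to C exactly when its elements are inequivalent under ≡_C. We extend ≡_C to tuples coordinatewise. A *C-function* is a function that depends only on the ≡_C-classes of its arguments.

**Lemma 7.** Let C be a class.

- (a) Let p,p′∈𝒮 be unary, with p′−p constant on each pair of C. If a is the only minimizer of p, then every minimizer of p′ is ≡_C a.
- (b) Let G∈𝒮 and y≡_C y′. If a is the only minimizer of the unary function G(·,y), then every minimizer of G(·,y′) is ≡_C a.

*Proof.* For (a), the strict path of Lemma 6 uses no pair of C. For (b), if {c,d}∈C, then G(c,·)−G(d,·) is a C-function. So (a) applies. ∎

A set S is *free* if it is definable and, for all k, every function S^k→ℚ extends to a member of 𝒮.

**Lemma 8.** A set S is free in each of these cases:

- (a) S is a hard pair.
- (b) There is a definable bijection from S to a set of strings over a hard pair.
- (c) Disequality on S is definable.

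*Proof.* (a) Name the elements 0 and 1. Up to unary terms, a function defining disequality is a positive multiple of xy. Disequality negates variables, so −xy is also available. We have

−x_1⋯x_k = min_{z∈{0,1}} z(k−1−Σ_i x_i).

This gives the negative of every point indicator. These functions and the constants generate all functions.

(b) This follows from (a).

(c) Write S={1,…,s}. By fixing one argument of disequality and intersecting, we can define every nonempty subset of S. The pairs {i,i+1} are hard, and consecutive ones interact through disequality, so they lie in one class.

Impose x∈S, y_i∈{i,i+1} and x≠y_i for all i<s. By (a), we can also require that y lists all but one element of S in increasing order. Then x is the missing element, and (b) applies. ∎

### Faces

Let K be the cone of unary functions of 𝒮 on a given sort. Call u∈K *interior* if, for each k∈span K, we have Mu+k∈K for large M. The sum of a finite spanning subset of K is interior. Adding a member of K to an interior function keeps it interior.

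A *face* is the set of minimizers of an interior function. Singletons are faces. Pairs are faces too: add a small interior function to a defining function, and restore the tie using u_a or u_b. Every function in span K can be used on a face, with either sign.

**Lemma 9.** If f∈𝒮 is {0,1}-valued and has a zero, then it has a zero in every product T_1×⋯×T_k of inclusion-maximal faces.

*Proof.* Let u_i≥0 be interior with zero set T_i. Suppose f=1 on the product. Let y be a zero of f minimizing λ=Σ_i u_i(y_i). Then Σ_i u_i+λf is minimized at y and on the whole product.

Choose i with y_i∉T_i and minimize over the other variables. The result is u_i plus a member of K, so it is interior. Its minimizers include T_i∪{y_i}, contradicting maximality. ∎

**Lemma 10.** Let C be hard and T a face. There is a map *code* from T to strings over a fixed pair of C, with definable graph, such that code(y)=code(y′) implies y≡_C y′.

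*Proof.* For inequivalent a,b∈T, choose φ and {c,d}∈C such that w=φ(·,c)−φ(·,d) separates a and b. After adding a unary function on {c,d}, we may assume that w never vanishes and has opposite signs at a and b.

Let k(y)=min(φ(y,c),φ(y,d)), a member of K. Since T is a face, we may minimize φ(y,z)−k(y) over T×{c,d}. The minimizers form the graph of a map on T that separates a and b. Use one such bit for each choice of a and b, and move all bits to one pair by definable bijections. ∎

**Lemma 11 (control).** Let C be hard, G(x,y)∈𝒮, and T a product of faces. Let A be a nonempty set of values that are pairwise inequivalent under ≡_C. Suppose each a∈A is the only minimizer of G(·,y^a) for some y^a∈T. Then there is a free set {s_a : a∈A} with s_a≡_C a.

*Proof.* Apply Lemma 10 to each coordinate and let z^a=code(y^a). Some member G′ of 𝒮 satisfies, for every a,

G′(x,z^a) = min{ G(x,y) : y∈T, code(y)=z^a }.

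By Lemma 7(b), all minimizers of G′(·,z^a) are ≡_C a. In particular, the strings z^a are distinct. Add a small multiple of r(x), leaving a single minimizer s_a for each a.

By Lemma 8(a), we can add a function of z that equalizes these minima and excludes all other strings. This defines {(s_a,z^a) : a∈A}. Apply Lemma 8(b). ∎

## 4. Splitting an instance of any finite-valued language

In this section Γ is arbitrary, and all assignments take values in its core.

**Lemma 12.** There is an instance J, with one variable z_a for each value a, with these properties. The identity assignment is optimal. Every optimal assignment is a permutation π, and π⁻¹ maps optimal solutions of every instance to optimal solutions.

*Proof.* Call a sort-preserving map *safe* if it maps optimal solutions of every instance to optimal solutions. Safe maps are surjective by the minimality of the core. They are closed under composition, so they form a group.

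For each unsafe map g, choose an instance and an optimal solution X such that g∘X is not optimal. Merge all variables with X-value a into z_a. In the resulting instance J_g, the identity is optimal and g is not. Let J=Σ_g J_g. An optimal assignment of J is optimal for each J_g, so it is safe. ∎

Fixing z_b=b in J for all b≠a gives u_a. Hence 𝒮=𝒮(Γ) is a gadget class. Its classes and the relations ≡_C are finite data depending only on Γ, and we build them into our algorithms.

Write an instance as I=Σ_j λ_j f_j, viewing each constraint f_j as a function of its distinct variables. For a variable v, consider the polytope of unary functions

Ω_v = Σ_{j: v occurs in f_j} λ_j · conv{ f_j(·,c) : c assigns the other variables of f_j }.

Its rational points belong to K. Let B_v be the set of values that minimize some member of Ω_v, and let B=∏_v B_v. These sets can be computed by linear programming.

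**Proposition 13.** In polynomial time one can write

I = constant + Σ_C I_C on B,

where I_C is a sum of C-functions, each on one variable or on the scope of a constraint. Moreover:

- (a) Every minimizer of I lies in B and minimizes each I_C on B.
- (b) The minimum on B of I_0=Σ_{C easy} I_C can be computed in polynomial time.

*Proof.* Fix a value o in each sort. Let U_C be the space of unary C-functions vanishing at o. The sum U=Σ_C U_C is direct, because pairs connect the sort and a member of U_C is constant on each pair outside C. If w is a member of U plus a constant, write w_C for its component in U_C.

**Step 1: non-unary terms.** Expand a constraint as f=Σ_S f_S over the subsets S of its variables, where

f_S(x) = Σ_{S′⊆S} (−1)^{|S∖S′|} f(x on S′, o elsewhere).

Then f_S vanishes whenever a coordinate in S equals o. Let |S|≥2. The difference of f_S along a pair of C in one coordinate is a C-function of the other coordinates. Along a pair that belongs to no class, the difference is zero. Summing such differences along paths from o shows that f_S lies in U as a function of each coordinate. Thus

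f_S ∈ ⊕_{(C_i)} ⊗_{i∈S} U_{C_i}.

Take a difference along a pair of C_i in every coordinate i. This annihilates all components except the one indexed by (C_i), and such differences determine that component. If two of the C_i differ, they also annihilate f_S. Hence f_S is a sum of C-functions, one for each class.

The unary terms at v add up, apart from a constant, to the member p⁰ of Ω_v obtained by setting all other variables to o. We also see that any two members of Ω_v differ by a member of U plus a constant.

**Step 2: unary terms.** We show that, on B_v, the function p⁰ is a constant plus a sum of C-functions. For a∈B_v let Ω^a={p∈Ω_v : a∈argmin p}. If Ω^a and Ω^b meet, choose a rational point p in both and put

δ_C(a,b) = (p⁰−p)_C(b) − (p⁰−p)_C(a).

This does not depend on p. For another choice p′, apply Lemma 6 with F=G=p+p′. It gives a path of pairs from a to b on which p−p′ is constant. At each step at most one component of p−p′ can change, so none does.

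The polytopes Ω^a cover the convex set Ω_v. By the nerve theorem for finite covers by compact convex sets [11], their nerve is homotopy equivalent to Ω_v, and so is contractible. On each simplex of the nerve, one p can be used for all edges. Thus δ_C is a cocycle, and therefore

δ_C(a,b) = π_C(b)−π_C(a) for some π_C: B_v→ℚ.

Since Σ_C δ_C(a,b)=p⁰(b)−p⁰(a), the sum Σ_C π_C equals p⁰ up to a constant.

It remains to show that π_C is a C-function. Let a,b∈B_v, and choose rational p∈Ω^a and p′∈Ω^b. Put p^C=π_C+(p−p⁰)_C. These functions sum to p up to a constant.

Apply Lemma 6 to p and p′. The resulting path from a to b follows edges of the nerve, and p does not decrease along it. The function p^C can change only on a pair of C, and there it changes by the same amount as p. So p^C(a)≤p^C(b). If a≡_C b, this says π_C(a)≤π_C(b), and symmetry gives equality.

A decomposition of p⁰ can now be computed by solving a linear system of bounded size. Together with Step 1, this defines the I_C.

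**Step 3: proof of (a).** Let X minimize I and let Y∈B. Choose rational p_v∈Ω_v minimized at Y_v, and put G=Σ_v p_v(x_v).

Fixing all variables but v in (1−θ)I+θG leaves a member of Ω_v plus a constant. So all minimizers of these functions lie in B, and so does the path from X to Y given by Lemma 6.

In one step of this path, the changing coordinates form pairs, and any two of them are linked by a definable bijection. Hence at most one I_C changes. Since I does not decrease, no I_C decreases. Thus I_C(X)≤I_C(Y).

**Step 4: proof of (b).** Consider the basic linear relaxation of minimizing I_0 on B. It has a distribution μ_v on each B_v and, for each scope j, a distribution μ_j with these marginals. Let LP be its optimum. Clearly LP≤min_B I_0. We prove the reverse inequality.

Take a rational optimal solution with common denominator m. Choose sequences z_v∈B_v^m with empirical distributions μ_v. For each j, choose permutations σ_{j,v} in the symmetric group S_m so that the tuples (z_v(σ_{j,v}(i)))_v, for 1≤i≤m, have empirical distribution μ_j.

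Form an instance Ĩ with variables (v,g), for g∈S_m. For each j and g, it has a copy of constraint j on the variables (v,σ_{j,v}g). Every copy of v has the same polytope Ω_v and the same p⁰ as v. So the decomposition of I lifts to Ĩ, and (a) applies to it. The assignment (v,g)↦z_v(g(1)) gives Ĩ_0 the value m!·LP.

Right multiplication by S_m preserves Ĩ and acts transitively on the copies of each variable. Starting from argmin Ĩ, successively minimize Σ_g u(x_{v,g}), for every v and every u in a finite spanning subset of K. The resulting set Q is definable and S_m-invariant. For each v and each w∈span K, the sum Σ_g w(x_{v,g}) is constant on Q.

Let {X,X′}⊆Q be definable. Suppose its values a,a′ at some copy of v form a pair of a class C. We claim that C is hard. Choose {c,d}∈C and w=φ(·,c)−φ(·,d) with w(a)<w(a′). As the sum of w over the copies is constant, another copy of v has values b,b′ with w(b)>w(b′). The following bijections are therefore definable:

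{(c,a),(d,a′)}, {(a,b),(a′,b′)}, {(b,d),(b′,c)}.

Their composition is disequality on {c,d}, which proves the claim.

By Lemma 6, any two members of Q are joined by such steps inside Q. So they are equivalent under ≡_C for every easy C. By invariance, each X∈Q gives ≡_C-equivalent values to all copies of a variable, for every easy C. Hence Ĩ_0(X)≥m!·min_B I_0. On the other hand, (a) gives Ĩ_0(X)≤m!·LP. ∎

## 5. Proof of Theorem 2

### 5.1 The algorithm

Start with E_v equal to the sort of v. Let Ω_v(E) be defined like Ω_v, but with every other variable v′ restricted to E_{v′}. Replace all the sets simultaneously by

E_v = { a : a is the r-least minimizer, over the whole sort, of some p∈Ω_v(E) }.

Repeat until nothing changes. By monotonicity the sets only shrink, and each round takes polynomial time by linear programming. At the end, E_v⊆B_v.

An optimal solution minimizing Σ_v r(x_v) survives every round. By Proposition 13, the optimum of I is therefore

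constant + min_B I_0 + Σ_{C hard} min_{∏E_v} I_C.

The function I_C depends only on ≡_C-classes. So the following lemma gives running time O\*(q^t) by standard dynamic programming. If q=1 there is no hard class, and the time is polynomial.

**Lemma 14.** If Γ is tame and C is hard, then each E_v meets at most q(Γ) classes of ≡_C.

*Proof.* Let A⊆E_v be nonempty and pairwise inequivalent. For each a∈A, choose a rational p^a∈Ω_v(E) such that a is the only minimizer of p^a+εr, for a common small ε>0. Assign one of the types (R), (N), (L) to each non-unary constraint. This splits p^a into an R-part, an N-part, an L-part and a fixed unary part.

We build a function G(x,y)∈𝒮 and settings y^a such that a is the only minimizer of G(·,y^a).

*Type (R).* Consider each function f∈Γ of this type, each position having the sort of v, and each tuple c for the other positions. Add a term f(x,y_c) with new variables y_c. These will take values in fixed maximal faces containing the entries of c. Call the sum G_R.

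If f(a,c)=0, put y_c^a=c. Otherwise, use (R) and Lemma 9 to choose y_c^a in these faces with f(a,y_c^a)=0. Then G_R(a,y^a)=0.

If G_R(x,y^a)=0, then replacing one occurrence of a by x preserves every zero of every such f. By iteration, so does replacing several occurrences. Hence the R-part of p^a is no larger at x than at a.

*Type (N).* Fix a_0∈A. Pairs connect the sorts, so the N-part of p^a minus that of p^{a_0} is a nonnegative combination of differences φ(·,d)−φ(·,c). Here {c,d} is a pair, and φ is a type-(N) constraint with all variables fixed except v and one other.

For each a and each term, add φ(x,z)−φ(x,c) with the corresponding weight and a new variable z. This function belongs to 𝒮 by (N). Set z=d in y^a and z=c in all other settings. After adding the N-part of p^{a_0}, we obtain G_N such that G_N(·,y^a) is the N-part of p^a. Each new variable takes values in a pair, which is a face.

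*Type (L).* Suppose constraint j contributes λ_j Σ_c μ^a(c) f_j(·,c) to p^a, where μ^a is a probability distribution. For each family (c^a)_{a∈A}, add a copy of f_j on x and new variables, with weight λ_j∏_a μ^a(c^a). Set these variables to c^a in y^a. The sum G_L(·,y^a) is the L-part of p^a. Each of these *L-variables* takes values in E_{v′} for some variable v′ of hereditary sort.

Let G be the sum of M·G_R, G_N, G_L, the unary part and εr. For large M, every minimizer of G(·,y^a) has G_R=0. Among such values, a has the largest R-part and the strictly smallest value of p^a+εr. So a is the only minimizer, as required.

If the sort of v is not hereditary, there are no L-variables. Lemma 11 then gives |A|≤q.

For variables v of hereditary sort, we prove by induction on |A|, simultaneously for all such v, that **every unary function on the sort A belongs to 𝒮**. The case |A|=1 is trivial.

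Restrict x to the sort A. Its elements remain pairwise inequivalent, because the witnessing functions can be restricted too. Let A′ be a nonempty proper subset of A. For each L-variable, choose a set Y of representatives of the ≡_C-classes among its values in the settings y^a with a∈A′. Replace those values by their representatives. By Lemma 7(b), each a∈A′ remains the only minimizer on A.

Restrict each L-variable to its sort Y. Since |Y|<|A|, induction shows that this whole sort is a face. Lemma 11 now shows that A′ is definable in the sort A. Let u_{A′}≥0 have zero set A′.

Suppose the functions u_{A′} and the constants do not generate all of ℚ^A as a cone. By Farkas' lemma, some nonzero ν∈ℚ^A with coordinate sum zero satisfies ν·u_{A′}≥0 for all A′. Taking A′={a : ν(a)>0} gives a contradiction. This completes the induction.

In particular, the sort A is a face. By Lemmas 10 and 8(b) it is free, so |A|≤q. ∎

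### 5.2 The lower bound and the equivalence

Let Γ be any language with q≥2. By Lemma 8(c), it has a free set S of size q. Take an instance of any fixed language on a q-element domain, and identify that domain with S. Replace each constraint by a gadget expressing it, and impose S on each variable with a large weight.

Replace every fixed value a in these gadgets by a shared variable z_a, and add the instance J of Lemma 12 with a sufficiently large weight. An optimal solution over the core restricts to a permutation π on J. Applying π⁻¹ gives an optimal solution with z_a=a. Hence the optimum is preserved up to a known additive constant.

Every scope lies in a bag, so the width of a tree or path decomposition grows by O(1). Applying this to q-Coloring, or to Max Cut when q=2, proves the lower bound. It also reduces weighted Max q-Cut to VCSP(Γ).

Conversely, for tame Γ, Section 5.1 produces O(1) instances on the same primal graph, with at most q values per variable and bounded arity. Duplicate values to make the domains of size q. Each cost function is a constant plus a nonnegative combination of point indicators. The reduction above, applied to the language {[x=y]} on q elements, reduces these instances to weighted Max q-Cut. This proves **Theorem 2**. ∎

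### 5.3 The examples are tame

1. Model a hard-list language by one sort for each nonempty list. Singleton lists fix variables, so a gadget expresses the same function whether its inner variables range over the original sorts or over the core. Let A be a subset of a core sort and a∈A. Giving the free variable of u_a the list A shows that a cannot be dropped from the sort A. Hence every core sort is hereditary. A language with all unary costs satisfies (N).

2. Condition (R) passes to the core. Given f, a position and a core value a, add to J one constraint f with z_a in that position and new variables elsewhere. This does not increase the optimum over the original sorts, so it does not increase it over the core. By Lemma 12, some optimal core solution has z_a=a. It gives a zero of f in the core.

3. Closure under negation gives (N).

4. Add a value × to every list, with unary cost [x=×]. Give a non-unary constraint cost 0 if it is satisfied or contains ×, and cost 1 otherwise. Then (R) holds, and it passes to the core by item 2.

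## 6. Edge deletion on simple graphs

We may assume that H is a loopless core with vertex set V, where |V|=h. The O\*(h^t) algorithm is standard and the case h=1 is trivial, so let h≥2. The neighborhoods N(a) are then nonempty and pairwise incomparable. Let f(x,y)=0 if xy is an edge of H, and f(x,y)=1 otherwise.

A *simple gadget* is a simple graph with an independent set of portals, in which some other vertices are precolored. It expresses the least number of violated edges as a function of the portal colors. Let 𝒮 consist of these functions, up to positive rational scaling and additive constants.

Gluing gadgets along portals creates no parallel edges, and we may take u_a=Σ_{c∈N(a)} f(·,c). So 𝒮 is a gadget class, and Section 3 applies. We show that V is free.

**Step 1: equality on each face T is definable.** Let a,b∈T be distinct. The function f(a,·)−f(b,·) is not constant, and pairs connect V. So there is a pair {c,d} such that w=f(·,d)−f(·,c) separates a and b. Put τ=w(a)+w(b).

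Join portals x and x′ to an inner vertex restricted to {c,d}. Since N(c) and N(d) are incomparable, precolored pendant vertices can give this vertex any integer cost difference between d and c. Thus 𝒮 contains

F(x,x′) = f(x,c)+f(x′,c)+min(0, w(x)+w(x′)−τ).

The function w takes values in {−1,0,1}. Every function of w is therefore a linear combination of 1, w and min(0,w), all of which lie in span K. Hence x↦F(x,x) lies in span K, and on T² we may use

F(x,x′) − ½F(x,x) − ½F(x′,x′).

This is nonnegative by concavity, zero on the diagonal, and positive at (a,b). Summing over all a and b defines equality on T.

Now join a portal x to an inner vertex that is forced to equal a portal y∈T. This gives a function f_T∈𝒮 that agrees with f on V×T.

**Step 2: a control gadget.** For each c∈V, choose a maximal face T_c containing c. Put

G(x,y) = Σ_{c∈V} f_{T_c}(x,y_c).

For a∈V, let y_c^a=c if c∈N(a). Otherwise choose y_c^a∈T_c∩N(a), which is nonempty by Lemma 9. Then G(a,y^a)=0, while G(x,y^a)=0 implies N(a)⊆N(x). So a is the only minimizer of G(·,y^a).

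By Lemma 11, it suffices to find a hard class C for which ≡_C is equality.

**Step 3: distinct classes can be mixed.** Let C≠C′ be classes and s,s′∈V. We claim that some x satisfies x≡_C s and x≡_{C′} s′.

First suppose that s and s′ lie in a face T=argmin u, with u interior. Take finitely many functions w=φ(·,c)−φ(·,d), with {c,d}∈C, that together separate the classes of ≡_C. Put ψ=Σ_w |w−w(s)|. This is a C-function. It lies in span K because

min(0,w−τ) = min(φ(·,d), φ(·,c)−τ) − φ(·,d).

For M≫M′≫1, both p=Mu+u_{s′} and p′=p+M′ψ lie in K. The only minimizer of p is s′. A minimizer x of p′ lies in T and satisfies x≡_C s. Since ψ is constant on the pairs of C′, Lemma 7(a) gives x≡_{C′} s′.

For arbitrary s and s′, apply this in each face T_c to obtain y with y≡_C y^s and y≡_{C′} y^{s′}. By Lemma 7(b), any minimizer of G(·,y) proves the claim.

**Step 4: one hard class separates all vertices.** Let b and c be nonadjacent, possibly equal. Apply the strict form of Lemma 6 to u_c and u_c+M·f(·,b), with M large. Its first step is a pair {c,d} with d∈N(b). Symmetrically, there is a pair {b,a} with a∈N(c). Any two such pairs interact, by Step 1 and the inequality

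f(b,c)+f(a,d) > 0 = f(b,d)+f(a,c).

So all these pairs lie in a single class κ(b,c)=κ(c,b).

Suppose κ(b,c)=C and b′≡_C b. Then f(b′,c)−f(b′,d)=1, so b′ is adjacent to d and not to c. Hence κ(b′,c)=C. The same holds in the second argument.

Fix o∈V and let C=κ(o,o). This class contains a pair {o,d} that is an edge of H. On that pair f defines disequality, so C is hard.

Suppose κ(b,c)=C′≠C. By Step 3, choose b′ and c′ with

b′≡_C o, c′≡_C o, b′≡_{C′} b, c′≡_{C′} c.

Then κ(b′,c′) equals both C and C′, a contradiction. So κ always equals C. Vertices that are equivalent under ≡_C therefore have the same non-neighbors, and are equal. Thus V is free.

**Step 5: removing the precoloring.** Since V is free, some simple gadget expresses λ[x=y]+β with λ>0. Let M exceed its number of edges. Add a copy of H in which each vertex is replaced by M independent twins. Join each vertex precolored a to all twins of all neighbors of a, and forget the precoloring.

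Every old coloring extends at no extra cost, so optimal colorings violate fewer than M edges. In such a coloring, each twin class has a vertex incident with no violated edge. These vertices form a copy of H colored by an automorphism π. A vertex formerly precolored a now has a color adjacent to all of N(π(a)), so its color is π(a).

The function λ[x=y]+β is invariant under π. Hence the new gadget, which has no precolored vertices, expresses the same function.

Replace every edge of an input graph with m edges by this gadget. The optimum of HomED(H) becomes βm+λk, where k is the least number of edges whose deletion makes the input h-colorable. The width grows by O(1). The Fact completes the proof of **Theorem 3**. ∎

## References

1. B. C. Esmer, J. Focke, D. Marx, P. Rzążewski. List homomorphisms by deleting edges and vertices: tight complexity bounds for bounded-treewidth graphs. ESA 2024. arXiv:2210.10677.
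2. J. Greilhuber, D. Marx, G. Osipov, M. Piecyk, P. Rzążewski, S. Živný. Tight algorithms for conservative finite-valued CSPs parameterized by treewidth. arXiv:2611.16729, 2026.
3. J. Thapper, S. Živný. The complexity of finite-valued CSPs. J. ACM 63(4), 2016.
4. K. Okrasa, P. Rzążewski. Fine-grained complexity of the graph homomorphism problem for bounded-treewidth graphs. SIAM J. Comput., 2021. arXiv:1906.08371.
5. B. C. Esmer, J. Focke, D. Marx, P. Rzążewski. Fundamental problems on bounded-treewidth graphs: the real source of hardness. ICALP 2024. arXiv:2402.07331.
6. M. Lampis. The primal pathwidth SETH. SODA 2025. arXiv:2403.07239.
7. M. Lampis. k-SUM hardness implies treewidth-SETH. SODA 2026.
8. Y. Iwata, Y. Yoshida. On the equivalence among problems of bounded width. ESA 2015.
9. V. Kolmogorov, S. Živný. The complexity of conservative valued CSPs. J. ACM 60(2), 2013.
10. P. O. Vontobel. Counting in graph covers: a combinatorial characterization of the Bethe entropy function. IEEE Trans. Inf. Theory 59(9), 2013.
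11. A. Björner. Topological methods. In *Handbook of Combinatorics*, Elsevier, 1995.
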